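\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vf}{vf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\begin{frontmatter}

\title{Typical face numbers of high-dimensional Gaussian polytopes and a
Frank--Wolfe conditioning problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_m$ be the convex hull of $N_m$ independent standard Gaussian points in
$\R^m$, or of these points and their negatives, where $N_m/m\to\gamma>1$. The
expected face numbers of $P_m$ are classical, but beyond the weak neighborliness
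threshold they were not known to describe a typical polytope. We prove that they
do. For every $\varepsilon>0$, outside an event of exponentially small
probability, all face numbers of $P_m$ lie within a factor $e^{\varepsilon m}$ of
their expectations. As an application we find the exact exponential rate of the
vertex--facet distance, a condition measure for Frank--Wolfe methods. For instance,
the hull of $2m$ Gaussian points has $\beta_*^{\,m+o_P(m)}$ facets and vertex--facet
distance $\beta_*^{-m+o_P(m)}$, where $\beta_*\approx2.44$.
\end{abstract}

\begin{keyword}
Gaussian polytope \sep face numbers \sep neighborliness \sep sparse recovery \sep
vertex--facet distance \sep second moment method
\MSC[2020] 60D05 \sep 52A22 \sep 52B05 \sep 60B20
\end{keyword}
\end{frontmatter}

\section{Introduction}

Face numbers are the first combinatorial statistics of a random polytope. When the
number of points is proportional to the dimension they are exponentially large, and
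their expectations could be carried by exponentially rare configurations. We show
that for Gaussian points this does not happen, in any face dimension.

Let $A\in\R^{N\times m}$, $N>m$, have independent standard Gaussian entries and
rows $a_1,\dots,a_N$. Put $\Xi_1=\{1\}$ and $\Xi_2=\{1,-1\}$. For $s\in\{1,2\}$
define
\[
  P^s(A)=\conv\{\sigma a_i:\ i\in[N],\ \sigma\in\Xi_s\}.
\]
This polytope is almost surely simplicial. For $1\le k\le m$ let $F_k$ be the
number of its faces with $k$ vertices, so that $F_m$ counts facets. Clearly
$F_k\le s^k\binom Nk$. For $N\sim\gamma m$ and $k\sim\rho m$, this bound has
exponent
\[
  \Sigma_s^0(\gamma,\rho)=\gamma\log\gamma-\rho\log\rho
  -(\gamma-\rho)\log(\gamma-\rho)+\rho\log s.
\]

Write $\phi$ and $Q$ for the density and the upper tail of a standard Gaussian
variable $g$. For $x>0$ set
\[
  w(x)=\frac{\phi(x)}x-Q(x)=\frac{\EE(g-x)_+}{x},\qquad
  R(x)=1-\frac{xQ(x)}{\phi(x)}.
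\]
Both functions decrease strictly, and $R$ maps $(0,\infty)$ onto $(0,1)$. For
$\gamma>1$ and $0<\rho<1$, define $t,\mu>0$ and $\rho_W$ by
\begin{equation}\label{eq:parameters}
  \gamma=1+\frac{t\,(1-sQ(t))}{s\,\phi(t)},\qquad \rho=R(\mu),\qquad \rho_W=R(t).
\end{equation}
Thus $\rho>\rho_W$ exactly when $\mu<t$. Finally, put
\begin{equation}\label{eq:Sigma}
  \Sigma_s(\gamma,\rho)=
  \begin{cases}
    \Sigma_s^0(\gamma,\rho), & 0\le\rho\le\rho_W,\\
    \log(t/\mu)+\gamma\log(1+sw(t))-\rho\log w(\mu), & \rho_W<\rho<1,\\
    \log(\sqrt{2\pi}\,t)+\gamma\log(1+sw(t)), & \rho=1.
  \end{cases}
\end{equation}

\begin{theorem}[Typical face numbers]\label{thm:main}
Let $s\in\{1,2\}$ and $N=N_m$ with $N_m/m\to\gamma>1$. For every $\varepsilon>0$
there is $c>0$ such that, for all large $m$,
\[
  \PP\left\{\max_{1\le k\le m}
  \left|\frac1m\log F_k-\Sigma_s\Bigl(\gamma,\frac km\Bigr)\right|
  >\varepsilon\right\}\le e^{-cm}.
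\]
Moreover $\frac1m\log\EE F_k-\Sigma_s(\gamma,k/m)\to0$ uniformly in $k$. Hence
$F_k=e^{o_P(m)}\,\EE F_k$ simultaneously for all $k$.
\end{theorem}

The new part of Theorem \ref{thm:main} is the lower bound on $F_k$ for
$k/m>\rho_W$. The expectations are known. Exact formulas are due to Affentranger
and Schneider \cite{AS} and to B\"or\"oczky and Henk \cite{BH}, and they apply to
Gaussian samples by Baryshnikov and Vitale \cite{BV}. Their asymptotics in the
proportional regime were studied by Vershik and Sporyshev \cite{VS}, Donoho
\cite{Donoho}, and Donoho and Tanner \cite{DT05,DT09}. The number $\rho_W$ is the
weak neighborliness threshold of those papers. Below it $\EE F_k$ is asymptotic to
the deterministic bound $s^k\binom Nk$, so Markov's inequality gives the typical
value. Above it Markov's inequality gives only an upper bound.

Variance estimates and limit theorems are available when the dimension is fixed
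\cite{HR,BaranyVu}. In the proportional regime, Leroux and Rademacher \cite{LR}
computed the exponent of $\EE F_m$ for $s=1$. For $N=2m$ they also computed the
expected number of pairs of disjoint facets, which is one term of the second
moment. Rademacher and Shu \cite{RS} pointed out the absence of high-probability
results on the number of facets. They deduced from neighborliness that
$F_m\ge c^m$ with high probability for some $c>1$. To our knowledge, the typical
exponent was open for every $\rho>\rho_W$, including the case of facets.

Our method starts from the work of Shmalo \cite{Shmalo} on extreme singular values
of row submatrices. There, rotational invariance separates the normal of a spanned
hyperplane from the shared rows. A second moment argument then shows that
exponentially many dependent hyperplanes attain the scale predicted by the first
moment. Facets pose an additional difficulty, because being a facet is itself an
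exponentially rare event involving every row. We use the same separation of the
normal to show that conditioning on a facet, together with a marked face inside it,
is dominated by adding four columns to a Gaussian matrix. We then prove that adding
a bounded number of arbitrary fixed columns cannot raise the exponent of $\EE F_k$.

The application concerns Frank--Wolfe methods. The vertex--facet distance $\vf(P)$
is the least distance between the affine hull of a facet of $P$ and a vertex outside
that facet. It enters the linear convergence bound of Beck and Shtern \cite{BS}.
Rademacher and Shu \cite{RS} proved that $\vf(P^1(A))\le c^m$ for some $c<1$, with
probability bounded away from zero. We obtain the exact base, with probability
tending to one.

\begin{corollary}[Gaussian vertex--facet base]\label{cor:vf}
If $N_m/m\to\gamma>1$, then
\[
  \frac1m\log\vf(P^1(A))\xrightarrow{P}-\Sigma_1(\gamma,1)<0.
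\]
\end{corollary}

For $\gamma=2$ and $s=1$ one has $t\approx0.506$ and
$e^{\Sigma_1(2,1)}\approx2.44$. All our results are at the exponential scale. We
make no claim that $F_k/\EE F_k\to1$.

\section{One-cone estimates and regular matrices}

We first note two identities equivalent to the first two equations of
\eqref{eq:parameters}:
\begin{equation}\label{eq:fractions}
  \frac{s\phi(t)/t}{1+sw(t)}=\frac1\gamma,\qquad
  \frac{w(\mu)}{Q(\mu)+w(\mu)}=\rho .
\end{equation}
At $\mu=t$ they give $\rho/\gamma=sw(t)/(1+sw(t))$, so the first two expressions in
\eqref{eq:Sigma} agree at $\rho_W$. As $\rho\to1$ we have $1-\rho=O(\mu)$ and
$\mu w(\mu)\to(2\pi)^{-1/2}$. Hence $\Sigma_s$ is jointly continuous. Also
$x(1+w(x))=\EE(g+x)_+$ increases from $(2\pi)^{-1/2}$. It follows that
$\Sigma_s(\gamma,1)>0$, and that
\begin{equation}\label{eq:atleastone}
  (t/\mu)^m\,w(\mu)^{-k}\,(1+sw(t))^N\ge(1+w(\mu))^m\,w(\mu)^{-k}\ge1
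\end{equation}
for arbitrary $0<\mu<t$ and $k\le m\le N$.

We write $\col G$ for the column space of a matrix $G$. A Gaussian matrix always has
independent standard entries.

\begin{lemma}[Meeting a cone]\label{lem:cone}
Let $K\subset\R^N$ be a polyhedral cone that is not a subspace. Let $G$ be Gaussian
with $N$ rows and $p\le m<N$ columns. For $0<\kappa<1$ and $\alpha=\kappa^{-2}-1$,
\[
  \PP\{K\cap\col G\ne\{0\}\}\le
  2\kappa^{-m}\,\EE\exp\bigl(-\tfrac\alpha2\dist(g,K)^2\bigr),
\]
where $g$ is a standard Gaussian vector in $\R^N$.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_N$ be the conic intrinsic volumes of $K$. We use two published
facts. The conic Crofton formula says that the probability on the left equals
$2(v_{N-p+1}+v_{N-p+3}+\cdots)$; see \cite{ALMT}. The Steiner formula says that
$\dist(g,K)^2$ has the mixture law $\sum_jv_j\chi^2_{N-j}$; see \cite{MT}. The
expectation on the right is therefore $\sum_jv_j\kappa^{N-j}$, and
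$\kappa^{N-j-m}\ge1$ whenever $j>N-p$.
\end{proof}

The next calculation is the reason that fixed columns do not help.

\begin{lemma}[The best shift]\label{lem:shift}
Let $0<\mu<t$ be arbitrary and put $\kappa=\mu/t$. The function
\[
  \psi(r)=\kappa e^{-(1-\kappa^2)r^2/2}\bigl(Q(\kappa r)+w(\mu)\bigr)-Q(r)
\]
satisfies $\psi(r)\le\psi(t)=w(t)$ for all $r\in\R$.
\end{lemma}

\begin{proof}
Since $\phi(r)=e^{-(1-\kappa^2)r^2/2}\phi(\kappa r)$, differentiation gives
\[
  \psi'(r)=(1-\kappa^2)e^{-(1-\kappa^2)r^2/2}
  \bigl[\phi(\kappa r)-\kappa rQ(\kappa r)-\kappa r\,w(\mu)\bigr].
\]
The bracket is positive for $r\le0$. For $r>0$ it equals
$\kappa r\,(w(\kappa r)-w(\mu))$, which changes sign from positive to negative at
$r=t$. The value at $t$ follows from $Q(\mu)+w(\mu)=\phi(\mu)/\mu$.
\end{proof}

Put $K_0=\sqrt\gamma+3$. Given $\beta,\delta>0$, let $b=\lfloor\beta m\rfloor$. Call
a matrix $X$ with $p$ columns \emph{regular} if the following hold, where $X_T$
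consists of the rows indexed by $T$.
\begin{itemize}
\item[(i)] $\|X\|\le K_0\sqrt m$.
\item[(ii)] $\dist(X_Tu,\R\sigma)>\delta\sqrt m$ whenever $|T|\ge p+b$,
$\sigma\in\{\pm1\}^T$ and $\|u\|=1$.
\item[(iii)] $\|X_T^{\mathsf T}\nu\|\ge\delta\sqrt m\,\|\nu\|$ whenever
$|T|\le p-b$ and $\nu\in\R^T$.
\end{itemize}

\begin{lemma}[Regularity]\label{lem:regular}
Let $N/m\to\gamma$. For every $\beta>0$ there is $\delta>0$ such that, for large$m$, a Gaussian $n\times p$ matrix with $p\le m\le n\le N$ is regular with
probability at least $1-2e^{-m}$.
\end{lemma}

\begin{proof}
The standard bound $\PP\{\|X\|>\sqrt n+\sqrt p+x\}\le e^{-x^2/2}$ shows that (i)
fails with probability at most $e^{-m}$. It suffices to check (ii) for $|T|=p+b$ and
(iii) for $|T|=p-b$. After projecting away $\sigma$ in (ii), each condition bounds
the least singular value of a Gaussian $n'\times p'$ matrix $G$ with
$p'+b-1\le n'\le N$.

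If $\|G\|\le K_0\sqrt m$ and $\sigma_{\min}(G)\le\delta\sqrt m$, then
$\|Gu\|\le2\delta\sqrt m$ for some $u$ in a fixed $(\delta/K_0)$-net of the sphere.
The net has at most $(3K_0/\delta)^{p'}$ points. Each point has this property with
probability at most $C^m\delta^{n'}$, where $C$ depends only on $\gamma$. There are
at most $2\cdot3^N$ conditions, and each fails together with (i) holding with
probability at most $C_1^m\delta^{b-1}$. Now take $\delta$ small.
\end{proof}

\section{Upper bound: no fixed directions create many more faces}

A \emph{signed set} is a set $F\subset[N]\times\Xi_s$ in which no index occurs
twice. A vector $h\in\R^N$ \emph{exposes} $F$ if $F$ is exactly the set of pairs
$(i,\sigma)$ maximizing $\sigma h_i$. For a subspace $V\subset\R^N$, let $F_k(V)$ be
the number of signed $k$-sets exposed by vectors of $V$. Then $F_k(V)$ increases
with $V$, and $F_k=F_k(\col A)$ almost surely.

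\begin{proposition}[Upper estimate]\label{prop:upper}
Let $0<\mu<t$ be arbitrary. There is $C=C(\mu,t)$ with the following property. If
$k\le m<N$, if $L\subset\R^N$ is a fixed subspace of dimension at most $4$, and if
$G$ is Gaussian with $N$ rows and at most $m$ columns, then
\[
  \EE F_k(L+\col G)\le CN^{20}\,(t/\mu)^m\,w(\mu)^{-k}\,(1+sw(t))^N .
\]
\end{proposition}

\begin{proof}
The vectors exposing a signed $k$-set $F$ form the relative interior $O_F$ of a
polyhedral cone. Put $K_F=\overline{O_F}+L$. Its relative interior is $O_F+L$, and
$F$ is exposed by $L+\col G$ exactly when $\col G$ meets $O_F+L$.

If $0\in O_F+L$, then $F$ is exposed by some $\ell\in L$. Such an $F$ is determined
by the signs of the forms $\ell_i\pm\ell_j$ on $L$, so there are $O(N^8)$ of them.
By \eqref{eq:atleastone} they are covered by the claimed bound. For every other $F$
the cone $K_F$ is not a subspace, and we apply Lemma \ref{lem:cone} with
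$\kappa=\mu/t$. It remains to estimate
\begin{equation}\label{eq:sumF}
  2\kappa^{-m}\sum_{|F|=k}\EE\exp\bigl(-\tfrac\alpha2\dist(g,K_F)^2\bigr).
\end{equation}

For an array $r=(r_i^\sigma)$ define
\[
  D_F(g,r)=\sum_{(i,\sigma)\in F}(\sigma g_i-r_i^\sigma)^2
  +\sum_{i\text{ not in }F}\ \sum_{\sigma\in\Xi_s}(\sigma g_i-r_i^\sigma)_+^2 .
\]
Then $\dist(g,K_F)^2$ is the infimum of $D_F(g,r)$ over arrays
$r_i^\sigma=\tau+\sigma\ell_i$. Here $\ell\in L$ and $\tau\in\R$, with $\tau\ge0$ if
$s=2$. In the latter case $r_i^++r_i^-\ge0$.

The event $\|g\|_\infty>N$ contributes $O(1)$ to \eqref{eq:sumF}. Outside it,
clipping the entries of $r$ to $[-N,N]$ does not increase $D_F$. Rounding them up to
multiples of $N^{-2}$ then increases $D_F$ by at most $5$. Both operations preserve
$r_i^++r_i^-\ge0$. The resulting array is determined by the position of
$(\tau,\ell)$ relative to $O(N^4)$ hyperplanes in a space of dimension at most five.
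Hence it lies in a set $\mathcal R$ of size $O(N^{20})$ that depends on neither $g$
nor $F$.

Completing the square gives, for every real $r$,
\begin{align*}
  \EE e^{-\alpha(g_1-r)^2/2}&=\kappa e^{-(1-\kappa^2)r^2/2},\\
  \EE\bigl[e^{-\alpha(g_1-r)^2/2};\,g_1>r\bigr]
  &=\kappa e^{-(1-\kappa^2)r^2/2}\,Q(\kappa r).
\end{align*}
For $s=2$ the events $g_i>r_i^+$ and $-g_i>r_i^-$ are disjoint. Fix
$r\in\mathcal R$ and sum over signed sets of all sizes. We obtain
\[
  \sum_Fw(\mu)^{|F|}\,\EE e^{-\alpha D_F(g,r)/2}
  =\prod_{i=1}^N\Bigl(1+\sum_{\sigma\in\Xi_s}\psi(r_i^\sigma)\Bigr)
  \le(1+sw(t))^N
\]
by Lemma \ref{lem:shift}, since each factor is nonnegative. Keeping the terms with
$|F|=k$ and summing over $\mathcal R$ bounds \eqref{eq:sumF} as required.
\end{proof}

\section{Lower bound: one facet and many random hyperplanes}

In this section $N/m\to\gamma$ and $k/m\to\rho\in(\rho_W,1)$. The numbers $\mu<t$
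are given by \eqref{eq:parameters}, and $\Sigma=\Sigma_s(\gamma,\rho)$.

Let $A^\circ$ consist of the last $m-2$ columns of $A$, and let $a_i^\circ$ be its
rows. For a signed $m$-set $S$, the points $\sigma a_i^\circ$ with $(i,\sigma)\in S$
almost surely have a unique affine dependence up to scale. Let $\lambda^S$ be this
dependence, normalized to unit length and given an independent random sign. Call
$(S,F)$ a \emph{marked pair} if
\begin{itemize}
\item $S$ spans a facet of $P^s(A)$,
\item $F\subset S$ and $|F|=k$, and
\item $\lambda^S$ is positive on $S\setminus F$.
\end{itemize}
Let $Z$ be the number of marked pairs. Its mean corresponds to the top term in the
angle-sum formulas of \cite{AS,BH}.

\subsection{Pair geometry}

\begin{lemma}[Two marks per face]\label{lem:two}
Almost surely $Z\le2F_k$.
\end{lemma}

\begin{proof}
In a marked pair, $F$ spans a face. Fix such a face and a point $z$ in its relative
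interior. Let $\Pi\subset\R^m$ be the plane of the first two coordinates, and
consider the planar convex cone
\[
  \mathcal C=\{v\in\Pi:\ z+\eta v\in P^s(A)\text{ for some }\eta>0\}.
\]
If $(S,F)$ is marked, then $v_S=\sum_{(i,\sigma)\in S}\lambda_i^S\sigma a_i$ is a
nonzero vector of $\Pi$. For small $\eta>0$, all barycentric coordinates of
$z+\eta v_S$ with respect to $S$ are positive. So this point lies in the relative
interior of the facet $S$, and different facets give different rays $\R_+v_S$.

The outer normal of $S$ almost surely defines a nonzero functional on $\Pi$. This
functional is nonpositive on $\mathcal C$ and vanishes at $v_S$. Thus $v_S$ spans a
boundary ray of $\mathcal C$, and there are at most two such rays.
\end{proof}

By permuting rows, and changing their signs if $s=2$, it suffices to study
$S=[m]\times\{1\}$. Let
\[
  H=\Bigl\{x\in\R^N:\ x_i=0\text{ for }i>m,\ \sum_ix_i=0\Bigr\},
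\]
and let $\pi_H$ be the orthogonal projection onto $H$. Choose a unit normal $u$ to
the affine hull of $a_1,\dots,a_m$ as a function of $\pi_HA$. Put $h=Au$ and
$\lambda=\lambda^S\in H$. Whether $S$ spans a facet is determined by $h$.

\begin{lemma}[Conditioning on a marked facet]\label{lem:condition}
The vectors $h$ and $\lambda$ are independent, $h$ is standard Gaussian in
$H^\perp$, and $\lambda$ is uniform on the unit sphere of $H$.

Condition on any event $\{h\in\mathcal H,\ \lambda\in\mathcal L\}$ of positive
probability. Then $A$ can be coupled with a Gaussian $N\times(m-1)$ matrix $G$ and a
random subspace $L$, independent of $G$, such that
\[
  \dim L\le4,\qquad \col A\subset L+\col G .
\]
\end{lemma}

\begin{proof}
The matrices $\pi_HA$ and $B=\pi_{H^\perp}A$ are independent, and $h=Bu$. Given
$\pi_HA$, the vector $Bu$ is standard Gaussian in $H^\perp$ and is independent of
$B(I-uu^{\mathsf T})$. Hence $h$ is independent of
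$(\pi_HA,\,A(I-uu^{\mathsf T}),\,\lambda)$. The law of $\lambda$ follows from
rotational invariance in $H$.

The conditioned matrix can therefore be realized as
\[
  h^*u^{\mathsf T}+A'(I-uu^{\mathsf T}).
\]
Here $A'$ is conditioned only on $\lambda\in\mathcal L$, the normal $u$ is computed
from $A'$, and $h^*$ is an independent copy of $h$ conditioned on $\mathcal H$. The
column space of this matrix lies in $\R h^*+\col A'$. The first two columns
$x^1,x^2$ of $A'$ are independent of its other columns and of $\lambda$.

It remains to describe $A^\circ$ given $\lambda$. Put $H'=H\cap\lambda^\perp$, of
dimension $m-2$. The conditional law of $\pi_HA^\circ:\R^{m-2}\to H'$ is invariant
under orthogonal maps on both sides. Its singular values are those of a Gaussian
$(m-1)\times(m-2)$ matrix. These two properties determine the law.

Take a Gaussian $N\times(m-1)$ matrix $G$ independent of
$(h^*,x^1,x^2,\lambda)$. Let $U$ be a uniformly random isometry from $\R^{m-2}$ onto
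the row space of $\pi_{H'}G$. Since $\pi_{H'}G$ is a Gaussian $(m-2)\times(m-1)$
matrix, $\pi_{H'}GU$ has both of the properties above. Moreover $\pi_{H^\perp}GU$ is
Gaussian and independent of it. So, given $\lambda$, the matrix
$(I-\lambda\lambda^{\mathsf T})GU$ has the conditional law of $A^\circ$. Its columns
lie in $\R\lambda+\col G$, and we may take
$L=\operatorname{span}(h^*,x^1,x^2,\lambda)$.
\end{proof}

\subsection{The second moment}

\begin{proposition}[A subexponential probability]\label{prop:second}
For every $\varepsilon>0$,
\[
  \PP\{F_k\ge e^{(\Sigma-\varepsilon)m}\}\ge e^{-o(m)}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:condition},
\[
  \EE Z=s^m\binom Nm p_{\rm fac}\cdot\binom mk p_{\rm mark},
\]
where $p_{\rm fac}$ is the probability that $S$ spans a facet and
$p_{\rm mark}=\PP\{\lambda_i>0\text{ for }k<i\le m\}$.

The first $m$ coordinates of $h$ share one value $\tau\sim N(0,1/m)$, and the others
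are independent standard Gaussians. Restricting to $t\le\tau\le t+1/m$ gives
\[
  p_{\rm fac}\ge(1-sQ(t))^{N-m}e^{-mt^2/2-o(m)}.
\]
By the first identity in \eqref{eq:fractions} and Stirling's formula,
\[
  \binom Nm\Bigl(\frac{s\phi(t)}t\Bigr)^m(1-sQ(t))^{N-m}=(1+sw(t))^Ne^{o(m)}.
\]
Consequently
\begin{equation}\label{eq:facet}
  s^m\binom Nmp_{\rm fac}\ge(\sqrt{2\pi}\,t)^m(1+sw(t))^Ne^{-o(m)}.
\end{equation}

Next let $y_1,\dots,y_m$ be independent $N(-\mu,1)$ variables. Conditional on
$\sum y_i=0$, the direction of $y$ is uniform on the sphere of $H$. Bayes' formula
gives
\[
  p_{\rm mark}=Q(\mu)^{m-k}\,\frac{f(0)}{(2\pi m)^{-1/2}e^{-m\mu^2/2}},
\]
where $f$ is the density of $\sum y_i$ given that $y_i>0$ for all $i>k$. Under this
conditioning the sum has mean
\[
  -m\mu+(m-k)\phi(\mu)/Q(\mu)=o(m),
\]
because $\rho=R(\mu)$. The sum consists of a Gaussian of variance $k$ and an
independent variable of variance $O(m)$. By Chebyshev's inequality for the latter,
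$f(0)\ge e^{-o(m)}$. The second identity in \eqref{eq:fractions} gives
\[
  \binom mkw(\mu)^kQ(\mu)^{m-k}=(\phi(\mu)/\mu)^me^{o(m)}.
\]
Therefore
\begin{equation}\label{eq:mark}
  \binom mkp_{\rm mark}\ge(\sqrt{2\pi}\,\mu)^{-m}w(\mu)^{-k}e^{-o(m)}.
\end{equation}
Multiplying \eqref{eq:facet} and \eqref{eq:mark} yields
$\EE Z\ge e^{\Sigma m-o(m)}$.

The event that a given pair $(S,F)$ is marked has the form treated in Lemma
\ref{lem:condition}. That lemma and Proposition \ref{prop:upper} give
\[
  \EE[F_k\mid(S,F)\text{ is marked}]
  \le\sup_{\dim L\le4}\EE F_k(L+\col G)\le e^{\Sigma m+o(m)}.
\]
By Lemma \ref{lem:two},
\[
  \EE Z^2\le2\,\EE[ZF_k]\le e^{\Sigma m+o(m)}\,\EE Z\le e^{o(m)}(\EE Z)^2.
\]
The Paley--Zygmund inequality gives $\PP\{Z\ge\EE Z/2\}\ge e^{-o(m)}$. On this event
$F_k\ge\EE Z/4$.
\end{proof}

\subsection{From subexponential to high probability}

Strengthening a second moment bound by concentration of measure is an idea of Frieze
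\cite{Frieze}. Here $\log F_k$ is discontinuous, so we need a substitute for a
Lipschitz estimate. The next lemma says that a few extra columns restore every face
destroyed by a small perturbation. Its proof uses a null space estimate familiar
from compressed sensing \cite{CT}.

\begin{lemma}[Restoring faces]\label{lem:restore}
Let $X\in\R^{N\times(m-3b)}$ and $Y\in\R^{N\times m}$ be regular, and let $Y'$
consist of the first $m-3b$ columns of $Y$. Suppose that $\|X-Y'\|\le\eta\sqrt m$,
where $\eta(1+K_0/\delta)\sqrt{m/b}<\delta$. Then $F_k(\col Y)\ge F_k(\col X)$.
\end{lemma}

\begin{proof}
Let $h=Xu$ expose a signed $k$-set $F$, with $\|u\|=1$. Put
$\tau=\max_{i,\sigma}\sigma h_i$ and
\[
  T_0=\{i:\ \sigma h_i>\tau-\delta\text{ for some }\sigma\in\Xi_s\}.
\]
Property (ii) for $X$ gives $|T_0|<m-2b$.

Let $\nu\in\ker Y^{\mathsf T}$. Form $T$ by adding to $T_0$ the positions of the $b$
largest values of $|\nu_i|$ outside $T_0$. Then
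$\|\nu_{T^c}\|_2\le\|\nu_{T_0^c}\|_1/\sqrt b$. Properties (i) and (iii) for $Y$ give
$\delta\|\nu_T\|_2\le K_0\|\nu_{T^c}\|_2$. Hence, with $e=(X-Y')u$,
\[
  |\langle\nu,e\rangle|\le\eta\sqrt m\,\|\nu\|_2
  \le\eta(1+K_0/\delta)\sqrt{m/b}\;\|\nu_{T_0^c}\|_1 .
\]
By the Hahn--Banach theorem there is a vector $e'$ supported on $T_0^c$ such that
$\|e'\|_\infty<\delta$ and $\langle\nu,e'\rangle=\langle\nu,e\rangle$ for all
$\nu\in\ker Y^{\mathsf T}$. Thus $e-e'\in\col Y$, and so
\[
  h-e'=Y'u+(e-e')\in\col Y .
\]
This vector equals $h$ on $T_0$, and all its signed coordinates outside $T_0$ are
smaller than $\tau$. It therefore exposes $F$.
\end{proof}

\begin{proposition}[Lower estimate]\label{prop:lower}
For every $\varepsilon>0$ there is $c>0$ such that
$\PP\{F_k<e^{(\Sigma-\varepsilon)m}\}\le e^{-cm}$ for all large $m$.
\end{proposition}

\begin{proof}
By continuity, choose $\beta>0$ so small that the parameters
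$(\gamma',\rho')=(\gamma,\rho)/(1-3\beta)$ still satisfy
$\rho_W(\gamma')<\rho'<1$, and
\[
  (1-3\beta)\,\Sigma_s(\gamma',\rho')>\Sigma-\varepsilon/2 .
\]
Take $\delta$ from Lemma \ref{lem:regular}, and then a constant $\eta>0$ as in Lemma
\ref{lem:restore}. Let $\mathcal A$ be the set of regular $N\times(m-3b)$ matrices
$X$ with $F_k(\col X)\ge e^{(\Sigma-\varepsilon)m}$. By Proposition
\ref{prop:second} and Lemma \ref{lem:regular}, its Gaussian measure is at least
$e^{-o(m)}$.

We use the Gaussian concentration inequality
\[
  \PP\{X\in\mathcal A\}\;\PP\{\dist(X,\mathcal A)\ge x\}\le e^{-x^2/4},
\]
where $X$ is Gaussian and the distance is Euclidean \cite{Ledoux}. It shows that,
except with probability $e^{-\eta^2m/4+o(m)}$, the first $m-3b$ columns of $A$ are
within Frobenius distance $\eta\sqrt m$ of a member of $\mathcal A$. Also $A$ is
regular except with probability $2e^{-m}$. Lemma \ref{lem:restore} with $Y=A$
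completes the proof.
\end{proof}

\section{Proofs of the main theorem and the conditioning corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\rho\in(\rho_W,1)$ and put $k=\lfloor\rho m\rfloor$. Proposition
\ref{prop:upper} with $L=\{0\}$ gives $\EE F_k\le e^{\Sigma_s(\gamma,\rho)m+o(m)}$.
Markov's inequality and Proposition \ref{prop:lower} then give the asserted
probability bound for this $k$.

To pass to all $k$, count inclusions between faces of a simplicial polytope. For
$k<k'\le m$ and $j=k'-k$,
\begin{equation}\label{eq:inclusions}
  F_k\le\binom{k'}kF_{k'}\le s^j\binom{N-k}jF_k .
\end{equation}
In particular $|\log F_k-\log F_{k'}|\le\log\bigl(s^j\binom Nj\bigr)$. This is an
arbitrarily small multiple of $m$ when $j/m$ is small. Since $\Sigma_s$ is
continuous, a sufficiently fine finite grid in $(\rho_W,1)$ handles all
$k\ge\rho_Wm$ at once.

The second inequality in \eqref{eq:inclusions} says that
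$F_k/\bigl(s^k\binom Nk\bigr)$ is nonincreasing in $k$. This ratio is at most one.
Since $\Sigma_s=\Sigma_s^0$ at $\rho_W$, for a fine enough grid it is at least
$e^{-\varepsilon m/2}$ at the first grid point, outside the exceptional event. This
handles $k<\rho_Wm$.

The upper bound for $\EE F_k$ extends from the grid by \eqref{eq:inclusions} and the
bound $F_k\le s^k\binom Nk$. The lower bound follows from the probability estimate.
\end{proof}

For the corollary we test one row against all facet hyperplanes of the others,
following \cite{RS,Shmalo}.

\begin{proof}[Proof of Corollary \ref{cor:vf}]
Write $\Sigma=\Sigma_1(\gamma,1)$, $P'=\conv\{a_1,\dots,a_{N-1}\}$ and $x=a_N$. A
facet of $P^1(A)$ that omits $a_i$ is a facet of the hull of the other points. A
Gaussian point lies within $\eta$ of a fixed hyperplane with probability at most
$\eta$. Hence
\[
  \PP\{\vf(P^1(A))\le\eta\}\le N\eta\,\EE F_m(P')=\eta\,e^{\Sigma m+o(m)},
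\]
which proves the lower bound on $\vf$.

For the upper bound fix $0<\varepsilon<\Sigma/3$. Choose $\beta$ so that
$\bigl(\sum_{j\le b}\binom Nj\bigr)^2\le e^{\varepsilon m}$ for large $m$. With
probability tending to one, the matrix $X$ of the first $N-1$ rows is regular and
$P'$ has $M\ge e^{(\Sigma-\varepsilon)m}$ facets. Fix such an $X$. Write the facet
$S$ as $\langle\cdot,u_S\rangle=t_S$, where $u_S$ is the outer unit normal. By (i),
$|t_S|\le K_0$.

\emph{The normals are spread out.} Comparing $Xu_S$ and $Xu_{S'}$ on $S$ and on $S'$
gives $|t_S-t_{S'}|\le K_0\|u_S-u_{S'}\|$. Therefore
\[
  \|X_{S\cup S'}u_S-t_S\mathbf 1\|\le2K_0\sqrt m\,\|u_S-u_{S'}\|.
\]
Put $\delta_1=\delta/(8K_0)$. If $\|u_S-u_{S'}\|\le4\delta_1$, then (ii) forces
$|S\cup S'|<m+b$. So a ball of radius $2\delta_1$ contains at most
$e^{\varepsilon m}$ normals. By a covering argument, every subspace $E$ satisfies
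\begin{equation}\label{eq:spread}
  \#\{S:\ \dist(u_S,E)\le\delta_1\}\le(3/\delta_1)^{\dim E}e^{\varepsilon m}.
\end{equation}

\emph{Removing common directions.} Fix $\theta>0$. Let $E$ be spanned by the
eigenvectors of $M^{-1}\sum_Su_Su_S^{\mathsf T}$ with eigenvalue above $\theta$.
This matrix has trace one. Hence $\dim E\le1/\theta$, and the vectors
$v_S=\pi_{E^\perp}u_S$ satisfy
\begin{equation}\label{eq:overlap}
  M^{-2}\sum_{S,S'}\langle v_S,v_{S'}\rangle^2\le\theta .
\end{equation}
Fix $D>1$. With probability at least $1-2/D^2$, at least half of the facets satisfy
$|\langle\pi_Ex,u_S\rangle|\le D$. Condition on such a value of $\pi_Ex$. Let
$\mathcal S$ consist of those among these facets for which $\|v_S\|>\delta_1$. By
\eqref{eq:spread}, $|\mathcal S|\ge M/3$ for large $m$.

\emph{The second moment over $x$.} Put $\eta=e^{-(\Sigma-3\varepsilon)m}$ and
\[
  W=\sum_{S\in\mathcal S}\mathbf 1\{t_S-\eta<\langle x,u_S\rangle<t_S\}.
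\]
Below, $c$ and $C$ depend on $D,\delta_1,K_0$, but not on $\theta$ or $m$. Each
event in $W$ asks the standard Gaussian variable $\langle x,v_S\rangle/\|v_S\|$ to
lie in a subinterval of $[-C,C]$ of length between $\eta$ and $\eta/\delta_1$. Its
probability is thus between $c\eta$ and $C\eta$.

Suppose that $\dist(u_{S'},E+\R u_S)>\delta_1$. Then the correlation $q$ of the two
Gaussian variables satisfies $1-q^2\ge\delta_1^2$. On $[-C,C]^2$ their joint density
is at most $1+O(|q|)$ times the product of the marginal densities. So the covariance
of the two indicators is at most $C\eta^2|\langle v_S,v_{S'}\rangle|$.

By \eqref{eq:spread}, each $S$ has at most $C_\theta e^{\varepsilon m}$ other
partners $S'$, counting $S$ itself. Each of these contributes at most $C\eta$. Using
\eqref{eq:overlap}, the Cauchy--Schwarz inequality and $M\eta\ge e^{2\varepsilon m}$,
we get
\[
  \PP\{W=0\}\le\frac{\operatorname{Var}W}{(\EE W)^2}
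  \le C\sqrt\theta+C_\theta'\,e^{-\varepsilon m}.
\]
Let $m\to\infty$, then $\theta\to0$, then $D\to\infty$. With probability tending to
one, $x$ lies on the inner side of some facet hyperplane of $P'$, at distance less
than $\eta$. That facet is then a facet of $P^1(A)$.

Finally, $x$ is a vertex with probability tending to one, because
$\|x\|^2>\max_{i<N}\langle a_i,x\rangle$ with that probability. Hence
$\vf(P^1(A))<\eta$ with probability tending to one.
\end{proof}

\section{Sparse recovery and the role of the free height}

\begin{remark}[Recovery above the threshold]
Almost surely, a $k$-sparse vector $z_0\in\R^N$ with $k\le m$ is the unique
minimizer of $\|z\|_1$ subject to $A^{\mathsf T}z=A^{\mathsf T}z_0$ exactly when its
signed support spans a face of $P^2(A)$; see \cite{Donoho,DT09}. Theorem
\ref{thm:main} therefore determines the fraction of signed supports of size
$k\sim\rho m$ recovered by one typical Gaussian matrix. It equals
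\[
  \exp\bigl\{-m\bigl(\Sigma_2^0(\gamma,\rho)-\Sigma_2(\gamma,\rho)\bigr)
  +o_P(m)\bigr\}.
\]
The expected face numbers give this rate only after averaging over the matrix.
\end{remark}

\begin{remark}[Why the expectation is typical]
Conditioning on a face shifts the coordinates seen by every other supporting
hyperplane. In Proposition \ref{prop:upper} this replaces a constant array $r$ by a
nonconstant one. But the height of a supporting hyperplane is already free to take
the value $t$ that maximizes $\psi$, so no such shift gains anything. For the cone
generated by the rows, supporting hyperplanes pass through the origin and this
freedom is absent. The argument does not cover that model.
\end{remark}

\end{document}
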